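\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\De}{\Delta}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\ze}{\zeta}
\newcommand{\vp}{\varphi}
\newcommand{\tfh}{\tfrac{1}{2}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\hZ}{\widehat{Z}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\title{Annular and tree-like embeddings for arbitrary surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
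\maketitle

\begin{abstract}
A pairing of the elements of two disjoint cycles, of lengths $p$ and $q$,
encodes a two-vertex map in an orientable surface. Goulden and Slofstra found
the genus distribution of these maps when exactly $s$ edges join the two
vertices, and Chan extended their formula to trees with loops and multiple
edges. We solve both problems for nonorientable surfaces. For two vertices, the
answer is an explicit sixfold sum, valid for all $p,q,s$. We also give a less
compact formula for an arbitrary graph, in which the number of summations
depends only on the number of vertices. The proof for two vertices and for
trees uses zonal polynomials, together with a symmetry of spherical functions
that reduces the contribution of the loops to a calculation with matrices of
order two.
\end{abstract}

\section{Introduction}\label{intro}

For $p,q\ge 1$, take two oriented discs. Mark disjoint arcs $1,\ldots,p$ in
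cyclic order on the boundary of the first, and $1',\ldots,q'$ on the boundary
of the second. A \emph{pairing} is a partition of these arcs into pairs, and a
pair is \emph{mixed} when its arcs lie on different discs. In a \emph{signed
pairing}, each pair is also declared to be untwisted or twisted. We join the
two arcs of each pair by a band, which respects the orientations of the discs
if and only if the pair is untwisted. The boundary circles of the resulting
surface are the \emph{faces}. Let
$$\tA^{(s)}_{p,q}(x)=\sum x^{\#\text{faces}},$$
summed over the signed pairings with $s$ mixed pairs, and let
$A^{(s)}_{p,q}(x)$ be the part of this sum in which no pair is twisted. The
faces of an untwisted pairing $\mu$ correspond to the cycles of $\mu\ga^{-1}$,
where $\ga=(1\,2\ldots p)(1'\,2'\ldots q')$. For these pairings the following is
known.

\begin{theorem}\label{gsthm}
{\em (Goulden and Slofstra~[\ref{gs}])} Let $p,q,s\ge1$ have equal parity, and
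put $n=\tfh(p+q)$, $l_1=\tfh(p-s)$, $l_2=\tfh(q-s)$. Then
\begin{multline*}
A^{(s)}_{p,q}(x)=p!\,q!\sum_{k=1}^{n+1}\sum_{i=0}^{\lfloor p/2\rfloor}
\sum_{j=0}^{\lfloor q/2\rfloor}
\frac{\binom xk\binom{n-i-j}{k-1}}{2^{i+j}\,i!\,j!\,(n-i-j)!}\\
\times\left[\binom{k-1}{l_1-i}\binom{k-1}{l_2-j}
-\binom{k-1}{l_1+s-i}\binom{k-1}{l_2+s-j}\right].
\end{multline*}
\end{theorem}

This is the two-vertex counterpart of the formula of Harer and
Zagier~[\ref{hz}]. Chan simplified it in~[\ref{c1}], and extended it
in~[\ref{c2}] to trees with loops and multiple edges. All of these results are
restricted to orientable surfaces. When twists are allowed, the one-vertex
series was determined by Goulden and Jackson~[\ref{gj2}]. Ledoux~[\ref{le}]
found a recurrence for it, and Bernardi~[\ref{b}] gave another formula, with a
bijective proof. Our aim is to determine $\tA^{(s)}_{p,q}(x)$, and then to
allow more vertices. The answer is a sum over a special class of partitions.

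A \emph{near hook} is a nonempty partition $\la$ with $\la_3\le1$. We write it
as $\la=(a,b,1^c)$, with $b=c=0$ if it has one part, and we always put $d=a-b$.
Let $\mcN_s$ be the set of near hooks of size $s$. For any partition $\la$, let
$$[x]_\la=\prod_{i\ge1}\prod_{j=1}^{\la_i}(x+2j-i-1).$$
For $\la\in\mcN_s$, with the convention $0!!=(-1)!!=1$, define
$$w_\la=\begin{cases}
\dfrac{(2s-2)!!}{2s\,(2s-1)!!},& b=0,\\[3mm]
\dfrac{(2d+1)(c+1)}{(s+d)(s+d+1)(s-d)(s-d-1)}\cdot
\dfrac{(2a-2)!!\,(2b-3)!!}{(2a-1)!!\,(2b-2)!!},& b\ge1.
\end{cases}$$
Write $\langle z\rangle_k=z(z+1)\cdots(z+k-1)$, and introduce three formal
power series in $t$, the last for $d=u-v$ a nonnegative integer:
\begin{align*}
H_m&=\sum_{j\ge0}\binom m{2j}(2j-1)!!\,(-t)^j,\\
K_{u,v}&=\sum_{i,k\ge0}\frac{(-2)^k\langle u\rangle_k\langle v-\tfh\rangle_k
\langle u+v+2k\rangle_{2i}}{i!\,k!}\,t^{i+k},\\
\Omega_{u,v,m}&=K_{u-1,v-1}H_m
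-\frac{2mt}{2d+1}\big((d+1)K_{u,v-1}+d\,K_{u-1,v}\big)H_{m-1}\\
&\qquad+m(m-1)t^2K_{u,v}H_{m-2}.
\end{align*}
Finally, with $[t^l]$ denoting coefficient extraction, define the polynomials
\begin{equation}\label{omdef}
\om_{l,\la}(x)=[t^l]\,\Omega_{\,a+x/2,\;b+x/2,\;x-c-2}.
\end{equation}
We can now state our main result.

\begin{theorem}\label{mainthm}
Let $s\ge1$ and $l_1,l_2\ge0$, and put $p=s+2l_1$, $q=s+2l_2$. Then
$$\tA^{(s)}_{p,q}(x)=4pq\sum_{\la\in\mcN_s}w_\la\,[x]_\la\,
\om_{l_1,\la}(x)\,\om_{l_2,\la}(x).$$
Moreover, the term indexed by each $\la$ is a nonnegative linear combination of
the polynomials $\binom xk$.
\end{theorem}

A near hook of given size has two free parameters, and~(\ref{omdef}) is a
combination of four double sums. Thus Theorem~\ref{mainthm} has six summation
indices for all $p,q,s$, where Theorem~\ref{gsthm} has three. To prove it, we
express the series by differential operators on symmetric matrices in
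Section~\ref{model}. We remove the mixed pairs in Section~\ref{mixed}, and the
non-mixed pairs in Section~\ref{loops}, which is the main step.
Section~\ref{orth} supplies what is needed for more than two vertices, and the
results are assembled in Section~\ref{enum}. In the rest of this section we
interpret the formula, state its extensions, and relate it to earlier work.

Capping each face with a disc gives a map with two vertices and $n=\tfh(p+q)$
edges. If there are $k$ faces, the surface has Euler characteristic $2-(n-k)$.
It is orientable exactly when no loop is twisted and all mixed pairs have the
same sign. Reversing one disc exchanges the two choices for this sign, so the
orientable maps contribute $2A^{(s)}_{p,q}(x)$. Hence the number of signed
pairings that give the nonorientable surface with $h$ crosscaps is
$$[x^{n-h}]\Big(\tA^{(s)}_{p,q}(x)-2A^{(s)}_{p,q}(x)\Big),$$
and Theorems~\ref{gsthm} and~\ref{mainthm} together give the count for every
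closed surface.

For example, take $p=q=4$ and $s=2$. Then $w_{(2)}=\frac16$,
$w_{(1,1)}=\frac1{12}$, $\om_{1,(2)}=2x+4$ and $\om_{1,(1,1)}=2x+1$, so
\begin{align*}
\tA^{(2)}_{4,4}(x)&=64\left(\tfrac16x(x+2)(2x+4)^2+\tfrac1{12}x(x-1)(2x+1)^2\right)\\
&=64x^4+256x^3+496x^2+336x.
\end{align*}
Here $A^{(2)}_{4,4}(x)=32x^4+40x^2$. Of the $72\cdot2^4$ signed pairings, $64$
therefore give the sphere, $80$ the torus, $256$ the projective plane, $416$ the
Klein bottle, and $336$ the surface with three crosscaps. When $q=s=1$ the second
vertex is pendant, and deleting it shows that $x\,\om_{l,(1)}(x)$ is the
one-vertex series for $l$ loops. For $l=1,2$ this gives the familiar values
$x^2+x$ and $2x^3+5x^2+5x$.

Now let $G$ be a connected graph on the vertices $1,\ldots,r$, with at least one
edge. Suppose that it has $l_i$ loops at $i$, and $s_{ij}$ edges between $i$ and
$j$. Put $s_i=\sum_{j\ne i}s_{ij}$ and $p_i=s_i+2l_i$. Using $r$ discs, with
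$p_i$ arcs on the $i$th, let $\tA_G(x)$ count by faces the signed pairings with
$l_i$ pairs on disc $i$ and $s_{ij}$ pairs between discs $i$ and $j$. Up to a
constant factor, its coefficients are the Euler genus distribution of $G$. As
above, the orientable maps contribute $2^{r-1}$ times the untwisted series. The
\emph{support} of $G$ is the simple graph with edges $e=ij$ for which
$s_e=s_{ij}>0$. Chan's formula~[\ref{c2}] gives the untwisted series when the
support is a tree, and we obtain its counterpart for all surfaces.

\begin{theorem}\label{treethm}
Suppose that the support of $G$ is a tree with $r\ge2$ vertices. Then
$$\tA_G(x)=\sum_{(\mu_e)}\;\prod_e\frac{w_{\mu_e}}{[x]_{\mu_e}}\;
\prod_{i=1}^r\Bigg(2p_i\sum_{\la\in\mcN_{s_i}}C^\la_{\bmu(i)}\,[x]_\la\,
\om_{l_i,\la}(x)\Bigg).$$
The outer sum is over all choices of a near hook $\mu_e\in\mcN_{s_e}$ for each
edge $e$ of the support, $\bmu(i)$ is the list of those $\mu_e$ with $e$
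incident to $i$, and the numbers $C^\la_\bmu$ are given explicitly in
Theorem~\ref{lrthm}.
\end{theorem}

The hypothesis on the support can be dropped, at the cost of a much larger
formula, which is stated precisely as Theorem~\ref{genformula}.

\begin{theorem}\label{genthm}
For each $r$ there is one formula that gives $\tA_G(x)$, for all $G$ with $r$
vertices, as a finite multiple sum. Its terms are products of binomial
coefficients, ratios of factorials and powers of fixed constants, and the number
of summation indices depends only on $r$.
\end{theorem}

We have not found a formula as compact as Theorem~\ref{treethm} for supports
with cycles, and none of our proofs is bijective.

Zonal polynomials were applied to maps in nonorientable surfaces by Goulden and
Jackson~[\ref{gj1}], following Hanlon, Stanley and Stembridge~[\ref{hss}]. The
loopless case $p=q=s$ of our formula, in which $\om_{0,\la}=1$, follows from
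that theory. The corresponding connection coefficients were studied by Morales
and Vassilieva~[\ref{mv}], and by Vassilieva~[\ref{v}] using near hooks. The same
partitions govern the dynamical correlations of the Calogero--Sutherland model
on a circle (see Ha~[\ref{ha}]). What is new in Theorem~\ref{mainthm} is the
evaluation with arbitrarily many loops at both vertices.

Goulden and Slofstra ask in~[\ref{gs}] for a matrix method that can record the
number of edges between given vertices. We do this by giving each vertex its own
matrix. In probabilistic language, $\sum_{s\ge1}z^s\tA^{(s)}_{p,q}(N)$ is the
covariance of $\tr X_1^p$ and $\tr X_2^q$, where $X_1,X_2$ are jointly Gaussian
matrices from the orthogonal ensemble of order $N$, with correlation $z$. Such
pairs are familiar from Dyson's Brownian motion.

\section{The matrix model}\label{model}

\subsection{Operators for signed pairings}

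Let $X$ be a symmetric $N\times N$ matrix of variables. Let $\partial$ be the
symmetric matrix of operators with entries
$(1+\delta_{jk})\,\partial/\partial X_{jk}$, and put
$$\De=\tfrac14\tr\partial^2=\sum_k\frac{\partial^2}{\partial X_{kk}^2}
+\frac12\sum_{j<k}\frac{\partial^2}{\partial X_{jk}^2}.$$
For a polynomial $f$ and a symmetric matrix $T$ we have
$f(\partial)e^{\tr(XT)/2}=f(T)e^{\tr(XT)/2}$. Given matrices $X_1,\ldots,X_r$,
we write $\partial_i$ and $\De_i$ for the operators belonging to $X_i$, and set
$\De_{ij}=\tfh\tr(\partial_i\partial_j)$.

\begin{proposition}\label{wick}
For every positive integer $N$,
$$\tA_G(N)=\prod_{i}\frac{\De_i^{l_i}}{l_i!}\prod_{i<j}
\frac{\De_{ij}^{s_{ij}}}{s_{ij}!}\;\prod_i\tr X_i^{p_i}.$$
\end{proposition}

\begin{proof}
Expand $\tr X_i^{p_i}$ by assigning an index from $1,\ldots,N$ to each gap
between consecutive arcs of disc $i$. Each arc then carries an entry of $X_i$.
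By the product rule, $\De_{ij}$ selects one factor $(X_i)_{ef}$ and one factor
$(X_j)_{gh}$ in all ways, and replaces their product by
$\delta_{eh}\delta_{fg}+\delta_{eg}\delta_{fh}$. The operator $\De_i$ does the
same for an unordered pair of factors from $X_i$. The two terms identify the
indices along the sides of an untwisted and a twisted band, respectively. The
factorials remove the order in which pairs are selected. So each signed pairing
arises once, with one free index for each face.
\end{proof}

\subsection{Zonal polynomials}

Let $\tau_k$ and $e_k$ be the power sum and elementary symmetric functions. The
zonal polynomials $Z_\la$, normalized so that $\tau_1^{|\la|}$ has coefficient
$1$, form a basis of the symmetric functions. We evaluate a symmetric function
at a matrix $X$ by setting $\tau_k=\tr X^k$. Let $h_\la$ be the product of the
hook lengths of $(2\la_1,2\la_2,\ldots)$. We use the following classical facts;
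see Macdonald~[\ref{mac}, VI.10 and VII], Muirhead~[\ref{mu}, Chapter~7], and
Faraut and Kor\'anyi~[\ref{fk}, Chapters XI and XIV]. In (Z2)--(Z4), matrices
are symmetric of order $N$, partitions have at most $N$ parts, and $dO$ is Haar
probability measure on $O(N)$.

\begin{itemize}
\item[(Z1)] We have $\sum_\la h_\la^{-1}Z_\la\otimes Z_\la
=\exp\sum_{k\ge1}(\tau_k\otimes\tau_k)/(2k)$. The product $e_kZ_\nu$ is a linear
combination of the $Z_\la$ for which $\la/\nu$ is a vertical strip. Setting
every $\tau_k$ equal to $x$ sends $Z_\la$ to $[x]_\la$.

\item[(Z2)] For $s\ge0$,
$$\frac1{s!}\int\Big(\tfh\tr(OXO^{\mathsf T}Y)\Big)^sdO
=\sum_{|\la|=s}\frac{Z_\la(X)Z_\la(Y)}{h_\la[N]_\la}.$$

\item[(Z3)] For $y>N-1$ there is a constant $c_{N,y}>0$ such that, for all $\la$
and all positive definite $Y$,
$$c_{N,y}\int_{T>0}e^{-\tr(YT)/2}(\det T)^{(y-N-1)/2}Z_\la(T)\,dT
=[y]_\la(\det Y)^{-y/2}Z_\la(Y^{-1}).$$

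\item[(Z4)] Let $Y$ be positive definite, with leading principal minors
$D_0=1,D_1,\ldots,D_N$. For $\nu\in\mathbb R^N$, put
$$\Pi_\nu(Y)=\prod_{k=1}^N(D_k/D_{k-1})^{\nu_k},\qquad
\vp_\nu(Y)=\int\Pi_\nu(OYO^{\mathsf T})\,dO.$$
Then $\vp_\la=Z_\la/[N]_\la$ for a partition $\la$, and
$\vp_\nu(Y^{-1})=\vp_{(-\nu_N,\ldots,-\nu_1)}(Y)$. Moreover, $\vp_\nu$ depends
only on the multiset $\{k-2\nu_k:1\le k\le N\}$.
\end{itemize}
The last statement is Harish-Chandra's symmetry for spherical functions.

When $N=2$, write $\det Y=\rho^2$ and $\tr Y=2\rho\ze$, with $\rho>0$. Laplace's
integral for the Legendre polynomial $P_d$ gives
\begin{equation}\label{laplace}
\vp_{(a,b)}(Y)=\rho^{a+b}P_{d}(\ze)
\end{equation}
whenever $d=a-b$ is a nonnegative integer. We also use the standard identities
\begin{gather}
\ze P_d=\frac{(d+1)P_{d+1}+dP_{d-1}}{2d+1},\qquad
(1-\ze^2)P_d'=\frac{d(d+1)}{2d+1}(P_{d-1}-P_{d+1}),\label{leg1}\\
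\big((1-\ze^2)P_d'\big)'=-d(d+1)P_d,\qquad
\int_{-1}^1P_dP_{e}\,d\ze=\frac{2\delta_{de}}{2d+1}.\label{leg2}
\end{gather}

\section{Removing mixed pairs and near hooks}\label{mixed}

For a nonempty partition $\la$, let $\theta_\la$ be the coefficient of $x$ in
$[x]_\la$. By (Z1), it is also the coefficient of $\tau_{|\la|}$ in $Z_\la$. The
factor of $[x]_\la$ indexed by $(i,j)$ equals $x$ exactly for
$(i,j)=(1,1),(3,2),(5,3),\ldots$. Thus $\theta_\la\ne0$ if and only if $\la$ is
a near hook, and in this case we put $\hZ_\la=Z_\la/\theta_\la$.

For $\la=(s)$ we have $\theta_\la=(2s-2)!!$ and $h_\la=(2s)!$. For
$\la\in\mcN_s$ with $b\ge1$ we have $|\theta_\la|=(2a-2)!!\,(2b-3)!!\,(c+1)!$,
and reading the hook lengths of $(2a,2b,2^c)$ by rows gives
$$h_\la=(s+d+1)(s+d)\frac{(2a-1)!}{2d+1}\cdot(s-d)(s-d-1)(2b-2)!\cdot(c+1)!\,c!.$$
In both cases,
\begin{equation}\label{weight}
w_\la=\theta_\la^2/h_\la.
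\end{equation}

For a function $f$ of a symmetric matrix $Y$, analytic near the identity $I$,
define the formal power series
$$\sW f=\sum_{l\ge0}\frac{t^l}{l!}(\De^lf)(I).$$
Orthogonal conjugation fixes $\De$ and $I$. Hence $\sW f$ is unchanged when $f$
is averaged over conjugation by $O(N)$, or by a closed subgroup of it. Our first
result describes the effect of a zonal operator on a single vertex.

\begin{proposition}\label{vertex}
Let $\la$ be a nonempty partition with at most $N$ parts. If $\la$ is not a near
hook, then $Z_\la(\partial)\tr X^p=0$ for all $p$. If $\la$ is a near hook and
$p=|\la|+2l$, then
$$\frac{\De^l}{l!}\hZ_\la(\partial)\tr X^p
=2p\,[N]_\la\cdot[t^l]\,\sW\vp_\la(Y^{-1}).$$
\end{proposition}

\begin{proof}
Use (Z3) for the empty partition with $Y=I-X$, apply $Z_\la(\partial)$ under the
integral, and use (Z3) again. For $X$ near $0$ and $y>N-1$, this gives
$$Z_\la(\partial)\det(I-X)^{-y/2}
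=[y]_\la\det(I-X)^{-y/2}Z_\la\big((I-X)^{-1}\big).$$
The Taylor coefficients in $X$ of both sides are polynomials in $y$, so we may
compare the terms linear in $y$. We obtain
$$Z_\la(\partial)\sum_{p\ge1}\frac{\tr X^p}{2p}
=\theta_\la[N]_\la\,\vp_\la\big((I-X)^{-1}\big).$$
The first assertion follows by separating homogeneous components. For the
second, apply $\De^l/l!$ and set $X=0$.
\end{proof}

A vertex with several neighbours will receive a product of zonal operators, so
we need notation for the expansion of such a product.

\begin{definition}\label{lrdef}
Let $\bmu=(\mu^1,\ldots,\mu^k)$ be a nonempty list of near hooks, of total size
$s$. For $\la\in\mcN_s$, define $C^\la_\bmu$ by
$$\hZ_{\mu^1}\cdots\hZ_{\mu^k}\equiv\sum_{\la\in\mcN_s}C^\la_\bmu\hZ_\la,$$
modulo the span of the $Z_\nu$ with $\nu_3\ge2$.
\end{definition}

\begin{theorem}\label{reduce}
Suppose that the support of $G$ is a tree with $r\ge2$ vertices, and that
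$N\ge\max_ip_i$. In the notation of Theorem~\ref{treethm},
$$\tA_G(N)=\sum_{(\mu_e)}\prod_e\frac{w_{\mu_e}}{[N]_{\mu_e}}
\prod_{i=1}^r\Bigg(2p_i\sum_{\la\in\mcN_{s_i}}C^\la_{\bmu(i)}\,[N]_\la\cdot
[t^{l_i}]\,\sW\vp_\la(Y^{-1})\Bigg).$$
\end{theorem}

\begin{proof}
The product $\prod_i\tr X_i^{p_i}$ is invariant under conjugation of each $X_i$
separately. So the value in Proposition~\ref{wick} does not change if each
$\partial_i$ is replaced by $O_i\partial_iO_i^{\mathsf T}$, with $O_i\in O(N)$.
This fixes $\De_i$, and changes $\De_{ij}$ to
$\tfh\tr(O\partial_iO^{\mathsf T}\partial_j)$, where $O=O_j^{\mathsf T}O_i$.

Choose the $O_i$ independently from Haar measure. Since the support is a tree,
the matrices $O_j^{\mathsf T}O_i$, one for each edge, are again independent and
Haar distributed. By (Z2), we may therefore make the replacement
$$\frac{\De_{ij}^{s_e}}{s_e!}\longmapsto
\sum_{|\mu|=s_e}\frac{Z_\mu(\partial_i)Z_\mu(\partial_j)}{h_\mu[N]_\mu}$$
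for all edges $e=ij$ at once. The operators commute, so only near hooks $\mu$
contribute, by Proposition~\ref{vertex}. By~(\ref{weight}), the term for such a
$\mu$ is $w_\mu\hZ_\mu(\partial_i)\hZ_\mu(\partial_j)/[N]_\mu$. For fixed
$(\mu_e)$ the expression now factors over the vertices. Expand the product of
operators at each vertex by Definition~\ref{lrdef}, and apply both parts of
Proposition~\ref{vertex}.
\end{proof}

\section{Removing non-mixed pairs and matrices of order two}\label{loops}

In Theorem~\ref{reduce}, the loops are accounted for by the series
$\sW\vp_\la(Y^{-1})$. We evaluate it first for matrices of order two, and then
show that every near hook reduces to that case. Let $U$ be positive definite of
order two, with $\det U=\rho^2$ and $\tr U=2\rho\ze$. For real $u,v$ with
$d=u-v$ a nonnegative integer, put
$$f_{u,v}=U_{11}^d(\det U)^{-u},\qquad F_{u,v}=\rho^{-u-v}P_d(\ze).$$
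Since $f_{u,v}=\Pi_{(-v,-u)}(U)$, its average over $O(2)$ is $F_{u,v}$,
by~(\ref{laplace}).

\begin{proposition}\label{ordertwo}
We have $\sW F_{u,v}=K_{u,v}$.
\end{proposition}

\begin{proof}
It is enough to find $\sW f_{u,v}$. In order two, $\De=\mathsf S^2-2\Box$, where
$$\mathsf S=\frac{\partial}{\partial U_{11}}+\frac{\partial}{\partial U_{22}},
\qquad\Box=\frac{\partial^2}{\partial U_{11}\partial U_{22}}
-\frac14\frac{\partial^2}{\partial U_{12}^2}.$$
Direct differentiation gives $\Box(\det U)^{-u}=u(u-\tfh)(\det U)^{-u-1}$, and
then the product rule gives
$$\Box f_{u,v}=\big(u(u-\tfh)-du\big)f_{u+1,v+1}=u(v-\tfh)f_{u+1,v+1}.$$
Also $f_{u,v}(zI)=z^{-u-v}$, so
$(\mathsf S^{2i}f_{u,v})(I)=\langle u+v\rangle_{2i}$. Now expand
$e^{t\De}=e^{t\mathsf S^2}e^{-2t\Box}$.
\end{proof}

\begin{theorem}\label{loopthm}
Let $c,m\ge0$ be integers, and let $N=c+m+2$. Let $a,b$ be real, with $d=a-b$ a
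nonnegative integer, and put $u=a+\tfh N$, $v=b+\tfh N$. Then
$$\sW\vp_{(a,b,1^c,0^m)}(Y^{-1})=\Omega_{u,v,m}.$$
In particular, $[t^l]\,\sW\vp_\la(Y^{-1})=\om_{l,\la}(N)$ for every near hook
$\la$ and every $N\ge c+2$.
\end{theorem}

\begin{proof}
By (Z4), $\vp_{(a,b,1^c,0^m)}(Y^{-1})=\vp_\nu(Y)$, where
$\nu=(0^m,(-1)^c,-b,-a)$ and exponents denote repetition. The numbers $k-2\nu_k$
are
$$1,\ldots,m,\qquad m+3,\ldots,N,\qquad 2v-1,\quad 2u.$$
Moving the last two to the front gives the corresponding list for
$\nu'=(1-v,1-u,1^m,0^c)$. Hence $\vp_\nu=\vp_{\nu'}$, and the required series is
$\sW\Pi_{\nu'}$. If $U$ is the leading block of $Y$ of order two, then
$$\Pi_{\nu'}(Y)=D_{m+2}(Y)\,f_{u,v}(U).$$
The entries outside $U$ now occur only in one determinant, to the first power.

Write $\De=\De_U+\De'$, where $\De_U$ contains the derivatives in the entries of
$U$. Apply $e^{t\De'}$ to $D_{m+2}(Y)$, and then give the entries outside $U$
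their values at $I$. For $k\ge3$ and $j<k$, this makes the independent
replacements $Y_{kk}\mapsto1$, $Y_{jk}\mapsto0$ and $Y_{jk}^2\mapsto t$ in each
monomial. So a permutation survives in the expansion of the determinant exactly
when each of $3,\ldots,m+2$ is fixed or lies in a transposition. Each such
transposition has weight $-t$. (This is the argument of Godsil and
Gutman~[\ref{gg}] for matching polynomials.) The series $H_m$ counts the partial
matchings of $m$ points with this weight. According as none, one or both of the
indices $1,2$ are matched to larger indices, we obtain the three terms of
\begin{equation}\label{threeterm}
(\det U)H_m-mt\,(\tr U)H_{m-1}+m(m-1)t^2H_{m-2}.
\end{equation}

It remains to multiply~(\ref{threeterm}) by $f_{u,v}$ and apply $\sW$ in order
two. Since~(\ref{threeterm}) is invariant under $O(2)$, we may replace $f_{u,v}$
by $F_{u,v}$. From the definition and~(\ref{leg1}),
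$$(\det U)F_{u,v}=F_{u-1,v-1},\qquad
(\tr U)F_{u,v}=\frac{2}{2d+1}\big((d+1)F_{u,v-1}+d\,F_{u-1,v}\big),$$
where the last term is absent if $d=0$. Proposition~\ref{ordertwo} completes the
proof.
\end{proof}

The signs in $\Omega_{u,v,m}$ hide a positivity property, which we prove next.

\begin{proposition}\label{positive}
Let $\la$ be a near hook. If $b=0$, then $\om_{l,\la}(x)$ has nonnegative
coefficients as a polynomial in $x$. If $b\ge1$, then it has nonnegative
coefficients as a polynomial in $m=x-c-2$.
\end{proposition}

\begin{proof}
Put $X=I-Y$. If $\la=(s)$, we may replace $\vp_\la(Y^{-1})$ by
$\Pi_\la(Y^{-1})=\big(\sum_k(X^k)_{11}\big)^s$. Apply $\De^l$ at $X=0$, as in the
proof of Proposition~\ref{wick}. The result is a sum of powers of $N$, over a set
that does not depend on $N$. This proves the first assertion.

Now let $b\ge1$, and let $m\ge0$ be an integer. Put $a'=a+\tfh c$ and
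$b'=b+\tfh c$. Replacing $(a,b,c)$ by $(a',b',0)$ in Theorem~\ref{loopthm} leaves
$u,v,m$ unchanged. So $\om_{l,\la}(m+c+2)=[t^l]\,\sW\Pi_{(a',b',0^m)}(Y^{-1})$,
for matrices of order $m+2$. Write
$$X=\begin{pmatrix}X'&\Xi^{\mathsf T}\\ \Xi&X''\end{pmatrix},\qquad
V=I-X'-\Xi^{\mathsf T}(I-X'')^{-1}\Xi,$$
where $X'$ has order two. The leading block of $Y^{-1}$ is $V^{-1}$, so averaging
over $O(2)$ replaces $\Pi_{(a',b',0^m)}(Y^{-1})$ by
$(\det V)^{-b'}\vp_{(d,0)}(V^{-1})$. By (Z3) with $N=2$ and $y=2b'>1$, this is the
integral of
$$\exp\Big(\tfh\tr(TX')+\tfh\sum_{k\ge0}\tr\big(T\,\Xi^{\mathsf T}(X'')^k\Xi\big)\Big)$$
against a positive measure on positive definite matrices $T$ of order two. The
measure decays exponentially and does not depend on $m$.

Expand the exponential and apply $\De^l$ at $X=0$, as before. In a nonzero term,
each cycle of indices lies entirely in $\{1,2\}$ or entirely in
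$\{3,\ldots,m+2\}$. A cycle of the first kind contributes $\tr T^j>0$ for some
$j\ge0$, and a cycle of the second kind contributes $m$. Integrating over $T$
gives the second assertion.
\end{proof}

\section{An orthogonality relation for near hooks}\label{orth}

This section determines the numbers $C^\la_\bmu$, and is not needed for two
vertices. We use the specialization
$$\varepsilon:\tau_k\longmapsto y_1^k+y_2^k-2z^k.$$
The polynomials $\varepsilon(Z_\la)$ are instances of the super-Jack polynomials
(see Sergeev and Veselov~[\ref{sv}]), and Proposition~\ref{orthprop} is a form of
their orthogonality, due to Atai, Halln\"as and Langmann~[\ref{ahl}]. We need
explicit constants, so we give direct proofs.

Let $R=1-2\rho\ze+\rho^2$ and $\si=\rho^2-1$. For $\la\in\mcN_s$, put
$\La=s^2-d(d+1)$, so that
$$\La-s=(s+d)(s-d-1),\qquad\La+s=(s+d+1)(s-d),$$
and define
$$S_\la(\rho,\ze)=\rho^{a+b-2}\Big((s\si-\La R)P_d(\ze)-2\rho(1-\ze^2)P_d'(\ze)\Big).$$

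\begin{proposition}\label{special}
If $\la_3\ge2$, then $\varepsilon(Z_\la)=0$. If $\la$ is a near hook, then
$\varepsilon(\hZ_\la)=S_\la(\rho,\ze)$ when $z=1$, $y_1y_2=\rho^2$ and
$y_1+y_2=2\rho\ze$.
\end{proposition}

\begin{proof}
From (Z1),
$$\sum_\la\frac{\varepsilon(Z_\la)}{h_\la}Z_\la
=\sum_{k\ge0}(-z)^ke_k\sum_\nu\frac{Z_\nu(y_1,y_2)}{h_\nu}Z_\nu.$$
So $\varepsilon(Z_\la)$ is a linear combination of the
$z^{|\la|-|\nu|}\vp_\nu(y_1,y_2)$ for which $\nu$ has at most two parts and
$\la/\nu$ is a vertical strip. There is no such $\nu$ if $\la_3\ge2$. For
$\la\in\mcN_s$, the polynomial $F=\varepsilon(\hZ_\la)$ has the form
$$F=\ka_0z^c\vp_{(a,b)}+\ka_1z^{c+1}\vp_{(a-1,b)}+\ka_2z^{c+1}\vp_{(a,b-1)}
+\ka_3z^{c+2}\vp_{(a-1,b-1)},$$
where a term is absent if its index is not a partition.

Each $\varepsilon(\tau_k)$ vanishes at $(1,1,1)$, and $\tau_s$ has coefficient
$1$ in $\hZ_\la$. Hence $F=0$ and $\partial F/\partial z=-2s$ at that point. If
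$b=0$, this gives $\ka_0=2s$ and $\ka_1=-2s$. If $b\ge1$, it gives
$$\ka_0+\ka_1+\ka_2+\ka_3=0,\qquad\ka_3-\ka_0=-2s.$$
In this case we also use the relation
$2\,\partial F/\partial y_2+\partial F/\partial z=0$ on the plane $y_2=z$, which
holds because it holds for each $\varepsilon(\tau_k)$. The terms of
$\vp_{(a,b)}$ of highest and lowest degree in $y_1$ are $\ga_dy_1^ay_2^b$ and
$\ga_dy_1^by_2^a$, where $\ga_d=4^{-d}\binom{2d}d$. Taking the coefficients of
$y_1^a$ and $y_1^{b-1}$ in the relation, we get
$$(s-d)\ga_d\ka_0+(s-d-1)\ga_{d+1}\ka_2=0,\qquad
(s+d+1)\ga_{d+1}\ka_2+(s+d)\ga_d\ka_3=0.$$
Here $d\le s-2$ and $\ga_{d+1}/\ga_d=(2d+1)/(2d+2)$. The four equations have the
unique solution
$$\ka_0=s-\La,\quad\ka_1=\frac{2d(\La-d-1)}{2d+1},\quad
\ka_2=\frac{2(d+1)(\La+d)}{2d+1},\quad\ka_3=-s-\La.$$
These values are also correct for $b=0$, where $d=s$ and $\La=-s$. The result now
follows from~(\ref{laplace}) and~(\ref{leg1}).
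\end{proof}

In the next two results we take $0<\rho<1$, and $[\rho^0]$ denotes the constant
term of the Laurent expansion at $\rho=0$.

\begin{proposition}\label{orthprop}
For $\la,\mu\in\mcN_s$, with $d$ and $\La$ belonging to $\la$,
$$[\rho^0]\int_{-1}^1\frac{\rho^2S_\la(\rho^{-1},\ze)S_\mu(\rho,\ze)}{R^2}\,d\ze
=\delta_{\la\mu}\frac{2(\La^2-s^2)}{2d+1}.$$
\end{proposition}

\begin{proof}
With primes denoting derivatives in $\ze$, define
$$\mcD_sg=-R^2\Big(\frac{1-\ze^2}{R}\,g'\Big)'+(s\si-s^2R)g.$$
Put $P=P_d$ and $Q=(1-\ze^2)P'$. Then $R'=-2\rho$, and $Q'=(\La-s^2)P$
by~(\ref{leg2}). So $g=\mcD_sP$ equals $(s\si-\La R)P-2\rho Q$, and
\begin{equation}\label{SD}
S_\la(\rho,\ze)=\rho^{a+b-2}\mcD_sP_d,\qquad
S_\la(\rho^{-1},\ze)=\rho^{-a-b}\mcD_{-s}P_d.
\end{equation}
For $J=(1-\ze^2)g'$ we find
\begin{align*}
J&=2\rho s^2(1-\ze^2)P+(s\si-\La R)Q,\\
J'&=\big((s\si-\La R)(\La-s^2)-4\rho s^2\ze\big)P+2\rho(s^2+\La)Q.
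\end{align*}
In $\mcD_{-s}g=-RJ'-2\rho J-(s\si+s^2R)g$, the terms in $Q$ cancel, and the
coefficient of $P$ is
$$\La^2R^2-s^2\big(\si^2+4\rho^2(1-\ze^2)-4\rho\ze R\big)=(\La^2-s^2)R^2.$$
Thus $\mcD_{-s}\mcD_sP_d=(\La^2-s^2)R^2P_d$. This is an identity in $s$, so it
also holds with the two operators interchanged.

The operator $R^{-2}\mcD_s$ is symmetric for integration over $[-1,1]$, since
$1-\ze^2$ vanishes at the endpoints. Hence, for every $e\ge0$,
$$\int_{-1}^1\frac{(\mcD_{-s}P_d)(\mcD_sP_e)}{R^2}\,d\ze
=(\La^2-s^2)\int_{-1}^1P_dP_e\,d\ze=\delta_{de}\frac{2(\La^2-s^2)}{2d+1}.$$
By~(\ref{SD}), the integral in the statement is this quantity, with
$e=\mu_1-\mu_2$, multiplied by $\rho^{\mu_1+\mu_2-a-b}$. An element of $\mcN_s$ is
determined by its first two parts, so the result follows.
\end{proof}

\begin{theorem}\label{lrthm}
Let $\bmu=(\mu^1,\ldots,\mu^k)$ be a list of near hooks of total size $s$, and
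let $\la\in\mcN_s$. If $b\ge1$, then
$$C^\la_\bmu=\frac{2d+1}{2(\La^2-s^2)}\,[\rho^0]\int_{-1}^1
\frac{\rho^2S_\la(\rho^{-1},\ze)}{(1-2\rho\ze+\rho^2)^2}
\prod_{j=1}^kS_{\mu^j}(\rho,\ze)\,d\ze.$$
If $\la=(s)$, then $C^\la_\bmu=0$ unless each $\mu^j$ has a single part $m_j$, in
which case
$$C^{(s)}_\bmu=\frac{(2s-2)!!}{(2s-1)!!}\prod_{j=1}^k\frac{(2m_j-1)!!}{(2m_j-2)!!}.$$
\end{theorem}

\begin{proof}
Apply $\varepsilon$ to Definition~\ref{lrdef}. By Proposition~\ref{special} we
obtain $\prod_jS_{\mu^j}=\sum_\la C^\la_\bmu S_\la$. When $b\ge1$ we have
$\La^2\ne s^2$, so Proposition~\ref{orthprop} gives the first formula. For the
second, set every $\tau_k$ equal to $1$ in Definition~\ref{lrdef}. By (Z1), this
sends $Z_\nu$ to $0$ if $\nu$ has more than one part, and sends $\hZ_{(m)}$ to
$(2m-1)!!/(2m-2)!!$.
\end{proof}

\section{Enumeration of signed pairings}\label{enum}

\subsection{Arbitrary graphs}

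The averaging in Theorem~\ref{reduce} is not available when the support has a
cycle. Instead we represent each vertex by commuting and anticommuting
variables, as in the supersymmetry method of Efetov~[\ref{e}].

For $i=1,\ldots,r$, take even symbols $\al_i,\bar\al_i$ and odd symbols
$\be_i,\bar\be_i$. Odd symbols anticommute with each other, and even symbols
commute with everything. We write $|\xi|\in\{0,1\}$ for the parity of $\xi$.
Define a linear functional by
$$\sE\prod_i(\bar\al_i\al_i)^{k_i}(\bar\be_i\be_i)^{\epsilon_i}
=\prod_i(-1)^{\epsilon_i}k_i!,\qquad k_i\ge0,\quad\epsilon_i\in\{0,1\},$$
with value $0$ on monomials that are not of this form up to sign. Fix a monomial
basis of the elements of degree two. For each member $M$, take a new variable
$y_M$ of the same parity as $M$. Extend $\sE$ linearly over these variables,
written on the left, and let
$$\Phi=\sE\exp\Big(\sum_My_MM\Big).$$
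This even power series depends only on $r$, and has constant term $1$.

For symbols $\xi,\eta$ with $\xi\eta=\pm M$, let $(\xi,\eta)$ be the left
derivative $\pm\partial/\partial y_M$. Let $(\xi,\eta)=0$ if $\xi\eta=0$. For
$i\le j$, put
$$E_{ij}=\sum_{\xi\in\{\al_i,\be_i\}}\;\sum_{\eta\in\{\al_j,\be_j\}}
(-1)^{|\xi||\eta|}\Big((-1)^{|\eta|}(\bar\xi,\eta)(\xi,\bar\eta)
+(\bar\xi,\bar\eta)(\xi,\eta)\Big).$$

\begin{theorem}\label{genformula}
We have $\Phi=BD^{-r-1/2}$, where $B$ and $D$ are even polynomials in the $y_M$
with constant term $1$, depending only on $r$. For every $G$ with $r$ vertices,
$$\tA_G(x)=\prod_i\Big((\bar\al_i,\al_i)\frac{E_{ii}^{l_i}}{2^{l_i}l_i!}\Big)
\prod_{i<j}\frac{E_{ij}^{s_{ij}}}{s_{ij}!}\;B^xD^{-(r+1/2)x}\,\Bigg|_{y=0}.$$
\end{theorem}

\begin{proof}
On the even symbols, $\sE$ is the expectation for independent standard complex
Gaussian variables $\al_i$. Split $\sum y_MM=\Sigma_0+\Sigma_1$, where $\Sigma_0$
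contains the monomials $M$ with no odd symbol. Then
$\sE e^{\Sigma_0}=D^{-1/2}$, where $D=\det(I-\Gamma)$ and $\Gamma$ is the matrix of
$\Sigma_0$ as a quadratic form in the real and imaginary parts of the $\al_i$.
There are only $2r$ odd symbols, so $e^{\Sigma_1}$ is a polynomial, of degree at
most $2r$ in the even symbols. A monomial of odd degree in the even symbols
contributes $0$. One of degree $2k$ contributes a $k$th partial derivative of
$D^{-1/2}$. This proves the first assertion.

Now take $N$ copies $\xi(1),\ldots,\xi(N)$ of each symbol, and define $\sE$ by the
same product rule over all copies. Write $\xi\cdot\eta=\sum_k\xi(k)\eta(k)$, and put
$$L_i(g,h)=\bar\al_i(g)\al_i(h)+\bar\be_i(g)\be_i(h),\qquad
L_i=\sum_{g,h}(X_i)_{gh}L_i(g,h).$$
The Gaussian integral and the expansion of a determinant in principal minors
give, respectively,
\begin{align*}
\sE\exp\sum_{g,h}X_{gh}\bar\al_i(g)\al_i(h)&=\det(I-X)^{-1},\\
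\sE\exp\sum_{g,h}X_{gh}\bar\be_i(g)\be_i(h)&=\det(I-X).
\end{align*}
Differentiate the first identity in the direction $I$, and multiply by the
second. Taking the product over $i$, we obtain
\begin{equation}\label{resolvents}
\prod_i\tr(I-X_i)^{-1}=\sE\prod_i(\bar\al_i\cdot\al_i)\,e^{L_i}.
\end{equation}

Apply the operator of Proposition~\ref{wick} to~(\ref{resolvents}), and set all
$X_i=0$. The operator is homogeneous of order $p_i$ in $X_i$, so the left side
becomes $\tA_G(N)$. On the right side, $\De_{ij}$ and $\De_i$ act as multiplication
by $E^*_{ij}$ and $\tfh E^*_{ii}$, where
$$E^*_{ij}=\sum_{g,h}L_i(g,h)\big(L_j(h,g)+L_j(g,h)\big).$$
Reordering the symbols shows that $E^*_{ij}$ is $E_{ij}$ with each $(\xi,\eta)$
replaced by $\xi\cdot\eta$. Thus
$$\tA_G(N)=\sE\prod_i\Big((\bar\al_i\cdot\al_i)\frac{(E^*_{ii})^{l_i}}{2^{l_i}l_i!}\Big)
\prod_{i<j}\frac{(E^*_{ij})^{s_{ij}}}{s_{ij}!}.$$

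Finally, let $M(k)$ be the $k$th copy of $M$. The operator $(\xi,\eta)$ multiplies
$\exp\sum_{M,k}y_MM(k)$ by $\xi\cdot\eta$, and a product of such operators
multiplies it by the corresponding product. The functional $\sE$ commutes with
these operators, and sends this exponential to $\Phi^N$. So the formula holds for
$x=N$. Both sides are polynomials in $x$, and hence they are equal.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{genthm}.}
In Theorem~\ref{genformula}, write $B^x=\sum_k\binom xk(B-1)^k$, and treat the
power of $D$ in the same way. Expand the powers of $B-1$, $D-1$ and the $E_{ij}$ by
the multinomial theorem, which applies because all their terms are even. This
introduces one index for each term of these polynomials, so the number of indices
depends only on $r$. A term containing an odd variable or an odd derivative has
square zero, so the signs from reordering depend on a bounded number of indices
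with values $0$ or $1$. A monomial in the derivatives, applied to a monomial in the
$y_M$ at $y=0$, gives $0$ unless the exponents agree, and otherwise gives a signed
product of factorials. The sum is finite because the operator has order
$r+\sum_ip_i$.\hfill$\Box$

\subsection{Trees and two vertices}

All the ingredients of the two explicit formulas are now in place.
\vspace{.1in}

\noindent\textit{Proof of Theorem~\ref{treethm}.}
Substitute Theorem~\ref{loopthm} into Theorem~\ref{reduce}. This proves the formula
when $x$ is a sufficiently large integer. Both sides are rational functions of $x$,
so they agree identically. The numbers $C^\la_\bmu$ were found in
Theorem~\ref{lrthm}.\hfill$\Box$
\vspace{.1in}

\noindent\textit{Proof of Theorem~\ref{mainthm}.}
Take $r=2$ in Theorem~\ref{treethm}. Each list $\bmu(i)$ consists of the one
partition $\mu$ on the single edge of the support, so
$C^\la_{\bmu(i)}=\delta_{\la\mu}$ by Definition~\ref{lrdef}. Therefore
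$$\tA^{(s)}_{p,q}(x)=\sum_{\mu\in\mcN_s}\frac{w_\mu}{[x]_\mu}\cdot
2p\,[x]_\mu\,\om_{l_1,\mu}(x)\cdot2q\,[x]_\mu\,\om_{l_2,\mu}(x),$$
which is the stated formula.

For the last assertion, note that $w_\la>0$, and that each power $x^j$ is a
nonnegative combination of the $\binom xk$. If $b=0$, the assertion follows at once
from Proposition~\ref{positive}. If $b\ge1$, then $[x]_\la$ is
$x(x-1)\cdots(x-c-1)$ times factors $x+j$ with $j>0$. By
Proposition~\ref{positive}, the term indexed by $\la$ is then a nonnegative
combination of the polynomials
$$x(x-1)\cdots(x-c-1)\binom{x-c-2}{k}=\frac{(k+c+2)!}{k!}\binom{x}{k+c+2},$$
and the proof is complete.\hfill$\Box$

\section*{References}

\begin{enumerate}

\item\label{ahl}
F. Atai, M. Halln\"as and E. Langmann, {\em Orthogonality of super-Jack
polynomials and a Hilbert space interpretation of deformed
Calogero--Moser--Sutherland operators}, Bull. London Math. Soc., {\bf 51} (2019),
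353--370.

\item\label{b}
O. Bernardi, {\em An analogue of the Harer-Zagier formula for unicellular maps on
general surfaces}, Adv. in Appl. Math., {\bf 48} (2012), 164--180.

\item\label{c1}
A. C. S. Chan, {\em Methods of enumerating two vertex maps of arbitrary genus},
arXiv:1702.02305.

\item\label{c2}
A. C. S. Chan, {\em Enumeration of tree-like maps with arbitrary number of
vertices}, arXiv:1702.02723.

\item\label{e}
K. B. Efetov, {\em Supersymmetry and theory of disordered metals}, Adv. in Phys.,
{\bf 32} (1983), 53--127.

\item\label{fk}
J. Faraut and A. Kor\'anyi, ``Analysis on Symmetric Cones'', Oxford University
Press, 1994.

\item\label{gg}
C. D. Godsil and I. Gutman, {\em On the matching polynomial of a graph}, in
``Algebraic Methods in Graph Theory'', North-Holland, 1981, 241--249.

\item\label{gj1}
I. P. Goulden and D. M. Jackson, {\em Maps in locally orientable surfaces, the
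double coset algebra, and zonal polynomials}, Canad. J. Math., {\bf 48} (1996),
569--584.

\item\label{gj2}
I. P. Goulden and D. M. Jackson, {\em Maps in locally orientable surfaces and
integrals over real symmetric surfaces}, Canad. J. Math., {\bf 49} (1997),
865--882.

\item\label{gs}
I. P. Goulden and W. Slofstra, {\em Annular embeddings of permutations for
arbitrary genus}, J. Comb. Theory (A), {\bf 117} (2010), 272--288.

\item\label{ha}
Z. N. C. Ha, {\em Exact dynamical correlation functions of Calogero-Sutherland
model and one-dimensional fractional statistics}, Phys. Rev. Lett., {\bf 73}
(1994), 1574--1577.

\item\label{hss}
P. J. Hanlon, R. P. Stanley and J. R. Stembridge, {\em Some combinatorial aspects
of the spectra of normally distributed random matrices}, Contemp. Math.,
{\bf 138} (1992), 151--174.

\item\label{hz}
J. Harer and D. Zagier, {\em The Euler characteristic of the moduli space of
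curves}, Invent. Math., {\bf 85} (1986), 457--485.

\item\label{le}
M. Ledoux, {\em A recursion formula for the moments of the Gaussian orthogonal
ensemble}, Ann. Inst. H. Poincar\'e Probab. Statist., {\bf 45} (2009), 754--769.

\item\label{mac}
I. G. Macdonald, ``Symmetric Functions and Hall Polynomials'', 2nd edition,
Oxford University Press, 1995.

\item\label{mv}
A. H. Morales and E. A. Vassilieva, {\em Bijective evaluation of the connection
coefficients of the double coset algebra}, Proceedings of FPSAC 2011, DMTCS Proc.

\item\label{mu}
R. J. Muirhead, ``Aspects of Multivariate Statistical Theory'', Wiley, 1982.

\item\label{sv}
A. N. Sergeev and A. P. Veselov, {\em Generalised discriminants, deformed
Calogero--Moser--Sutherland operators and super-Jack polynomials}, Adv. Math.,
{\bf 192} (2005), 341--375.

\item\label{v}
E. A. Vassilieva, {\em Explicit generating series for connection coefficients},
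Proceedings of FPSAC 2012, DMTCS Proc.

\end{enumerate}

\end{document}
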